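# The exact value of the tournament game

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the tournament game, Maker and Breaker alternately claim edges of $K_n$. Maker orients her edges and tries to build a prescribed tournament. We prove that the largest $k$ for which she can build any prescribed $k$-vertex tournament is
$$k_t(n)=\lfloor 2\log_2 n-2\log_2\log_2 n-3+o(1)\rfloor .$$
Both the lower and the upper bound are new. In particular, $k_t$ is smaller by 2 or 3 than the corresponding number for the clique game. This solves two problems of Clemens, Gebauer and Liebenau.

## 1. Introduction

Logarithms are to base 2. Let $T$ be a tournament on $k$ vertices. In the *$T$-game on $K_n$*, Maker and Breaker alternately claim unclaimed edges of $K_n$. Maker starts, and she orients each of her edges when she claims it. She wins if her digraph contains a copy of $T$.

Let $k_t(n)$ be the largest $k$ such that Maker wins the $T$-game for every $k$-vertex tournament $T$. Let $k_{cl}(n)$ be the largest $k$ such that she can build an undirected $k$-clique.

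### Previous results

Sharpening a bound of Erdős and Selfridge [4], Beck [1, Theorem 6.4] proved that
$$k_{cl}(n)=\lfloor 2\log n-2\log\log n+2\log e-3+o(1)\rfloor .$$
He also introduced the tournament game and showed that $k_t\ge(\frac12-o(1))\log n$. Gebauer [7] improved this to $(1-o(1))\log n$. To our knowledge, the best bounds so far are those of Clemens, Gebauer and Liebenau [2]:
$$2\log n-2\log\log n-12\le k_t(n)\le k_{cl}(n).$$
They asked whether Breaker can prevent some tournament on at most $k_{cl}$ vertices, and they asked for the exact value of $k_t$ [2, Problems 4.1 and 4.2]. Later work of Clemens and Mikalački [3] treats fixed tournaments, in biased games and on random boards.

### New results

**Theorem 1.** *Put $\kappa=2\log n-2\log\log n-3$ and $\delta=4(\log n)^{-1/4}$. For all sufficiently large $n$,*
$$\lfloor \kappa-\delta\rfloor\le k_t(n)\le\lfloor \kappa+\delta\rfloor .$$

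This determines $k_t$ in the same sense in which Beck's theorem determines $k_{cl}$. Since $2\log e=2.885\ldots$, it gives $k_{cl}(n)-k_t(n)\in\{2,3\}$ for all large $n$. So the first question has a positive answer.

A vertex $z$ of a tournament *distinguishes* two other vertices if it beats exactly one of them. Call a $k$-vertex tournament *separated* if every two vertices are distinguished by at least $k^{0.95}$ vertices. In a random tournament, the number of vertices distinguishing a given pair has distribution $\mathrm{Bin}(k-2,\frac12)$. By Chernoff's inequality, almost all tournaments are therefore separated.

**Theorem 2.** *Let $k$ be sufficiently large, let $\varepsilon=k^{-1/4}$, and let $T$ be a tournament on $k$ vertices.*

*(a) If $n\ge k\,2^{(k+1)/2+2\varepsilon}$, then Maker wins the $T$-game on $K_n$.*

*(b) If $T$ is separated and $n\le k\,2^{(k+1)/2-\varepsilon}$, then Breaker wins the $T$-game on $K_n$.*

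Thus, for almost every $T$, the smallest board on which Maker wins has $(\sqrt2+o(1))k2^{k/2}$ vertices. By Beck's theorem, this is asymptotically $e$ times what she needs for the transitive tournament.

*Proof of Theorem 1 from Theorem 2.* For $k=\kappa+O(1)$ we have
$$\log\big(k2^{(k+1)/2}\big)-\log n=\frac{k-\kappa}2+O\Big(\frac{\log\log n}{\log n}\Big),\qquad 2\varepsilon=(2^{-1/4}+o(1))\frac\delta2 .$$
So (a) applies to $k=\lfloor\kappa-\delta\rfloor$, and (b) applies to $k=\lfloor\kappa+\delta\rfloor+1$. If Breaker can prevent a tournament, he can prevent every tournament containing it. ∎

### Method

Part (a) uses the $k$-partite strategy of [2] and a criterion of Beck, with a sharper count of clusters of unbounded size.

Part (b) is the main work. The difficulty is that Maker chooses orientations adaptively, so Breaker has no small family of winning sets that is fixed in advance. We show that he can keep the number of nearly finished copies of $T$ small. He then gives these copies weight in his potential before they exist, referring to them by their order of appearance. This yields an Erdős–Selfridge criterion for oriented structures (Proposition 10), which we combine with a version of Beck's "big game–small game" decomposition [1].

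The potentials follow [4] and [1]. Lemma 5 is a game analogue of the disjointness lemma of Erdős and Tetali [5]. Anchoring a copy at a small distinguishing set, as in Lemma 9, is a device from the study of inducibility; see [6].

### Notation

Throughout, $k$ is sufficiently large, and
$$K=\binom k2,\qquad \varepsilon=k^{-1/4},\qquad p=\lceil 20/\varepsilon\rceil,\qquad L=2^{k^{2/3}} .$$
We write $A\lesssim B$ if $A\le L^CB$ for an absolute constant $C$. Note that $L^C=2^{o(\varepsilon k)}$. The set of pairs in a vertex set $S$ is $\binom S2$.

We use two standard facts: enlarging the board does not hurt Maker, and the right to pass does not help Breaker.

## 2. Maker's strategy

We use Beck's Advanced Weak Win Criterion.

**Theorem 3** (Beck [1]; see also [2, Theorem 2.1]). *Let $\mathcal F$ be a family of subsets of a finite set $X$, and let $p\ge2$ be an integer. Let $\Sigma$ be the sum of $2^{-|F_1\cup\dots\cup F_p|}$ over all $p$-element subfamilies $\{F_1,\dots,F_p\}\subseteq\mathcal F$ with $|F_1\cap\dots\cap F_p|\ge2$. If*
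$$\frac1{|X|}\sum_{F\in\mathcal F}2^{-|F|}>p+4p\,\Sigma^{1/p},$$
*then Maker, moving first, can claim all elements of some member of $\mathcal F$.*

*Proof of Theorem 2(a).* Let $N=\lceil2^{(k+1)/2+\varepsilon}\rceil\le 2^{(k+1)/2+2\varepsilon}$. Maker fixes $k$ disjoint parts of size $N$, one for each vertex of $T$. She plays on the set $X$ of edges between different parts, and orients them according to $T$. It suffices for her to claim $\binom S2$ for some transversal $S$ of the parts.

Put $\sigma=N^k2^{-K}$. Then
$$2^{k+\varepsilon k}\le\sigma\le 2^{2k},\qquad |X|=KN^2\le 2k^22^k. \tag{1}$$
The sum $\Sigma$ is at most the sum of $2^{-|\bigcup_i\binom{S_i}2|}$ over all sequences $(S_1,\dots,S_p)$ of transversals with at least three common vertices. We choose the $S_i$ one at a time, with a factor $\frac12$ for each new edge. The first step contributes $\sigma$.

At step $i\ge2$, let $W=S_1\cup\dots\cup S_{i-1}$, and call $S_i\cap W$ the *trace* of $S_i$. Each part has fewer than $p$ vertices in $W$. So there are at most $p^k$ possible traces, and at most $(kp)^j$ of size $j$. The transversals with a given trace of size $j\ge3$ contribute at most
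$$N^{k-j}2^{\binom j2-K}\le 2^{-(k-j)(j-2-4\varepsilon)/2}\le 2^{-j(k-j)/8}\le 1. \tag{2}$$

First consider sequences in which some two members share between $\sqrt k$ and $k-\sqrt k$ vertices. Choose these two members first. By (2), such sequences contribute at most
$$p^2\cdot\sigma\cdot 2^k2^{-k^{3/2}/16}\cdot p^{kp}\le1,$$
because $kp\log p=O(k^{5/4}\log k)$.

In every other sequence, each step $i\ge2$ is of one of two kinds.

- The trace has size at most $p\sqrt k\le k/2$. By (2), these choices contribute at most $\sum_{j\ge3}(kp\,2^{-k/16})^j\le1$.
- The set $S_i$ agrees with an earlier member in all but at most $\sqrt k$ parts. There are at most $p(kp)^{\sqrt k}$ such traces, and each contributes at most 1.

So each such step contributes at most $L$, and $\Sigma\le1+\sigma L^{p-1}\le2^{2k}L^p$. By (1),
$$p+4p\Sigma^{1/p}\le 5pL\,2^{\varepsilon k/10}<\frac{2^{\varepsilon k}}{2k^2}\le\frac{\sigma}{|X|}.$$
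Theorem 3 applies. ∎

## 3. Breaker's potential

The rest of the paper proves Theorem 2(b). Fix a separated tournament $T$. We may assume that $n=\lfloor k2^{(k+1)/2-\varepsilon}\rfloor$. Let $V=V(K_n)$, and put
$$\mu_j=(n/k)^{k-j}\,2^{\binom j2-K},\qquad \mu=\mu_0 .$$
Using $K-\binom j2=(k-j)(k+j-1)/2$ and $k^m/m!\le\min\{e^k,k^m\}$, we get
$$2^{k/2}\le n\le 2k2^{k/2},\qquad 1\le\mu\le 2^{k-\varepsilon k}\le 2^{-\varepsilon k}n^2, \tag{3}$$
$$\mu_j\le2^{-(k-j)(j-2)/2},\qquad \binom n{k-j}2^{\binom j2-K}\le\min\{e^k,k^{k-j}\}\,\mu_j, \tag{4}$$
$$\mu n^{-q}\le\mu_q\lesssim\mu n^{-q}\qquad\text{for } q\le k^{0.3}. \tag{5}$$

Sections 3–5 concern an auxiliary game, the *main game*. It is played like the $T$-game, except that after each of Maker's moves an arbitrary set of unclaimed edges may be *frozen*, that is, permanently removed from play. An edge that is neither claimed nor frozen is *available*. The main game ends when no edge is available. Breaker's strategy will work however the frozen edges are chosen.

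Put $\eta=k^{-5}$. Then
$$(2-\eta)^m\ge2^{m-1}\qquad\text{for integers }0\le m\le k^5. \tag{6}$$
If Maker currently owns $i$ edges of an edge set $F$ and Breaker owns $j$, put
$$\psi(F)=(2-\eta)^i\eta^j.$$

An *account* has a nonnegative *value* and a set of edges called its *support*. When an edge in its support is claimed, the value is multiplied by $2-\eta$ if Maker claimed it, and by $\eta$ if Breaker did. After each of Maker's moves, once the values have been updated, the supports may be changed in any way that depends on the play so far.

**Lemma 4.** *Given finitely many accounts, Breaker can ensure that their total value never exceeds twice its initial value.*

*Proof.* Maker's first move at most doubles the total. Define the *load* of an edge to be the total value of the accounts whose supports contain it. Breaker always claims an available edge of maximum load, say $\lambda$. This lowers the total by $(1-\eta)\lambda$ and raises no load. Maker's next move therefore raises the total by at most $(1-\eta)\lambda$. Changing supports and freezing edges do not affect values. ∎

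Breaker will open four groups of accounts, in Lemmas 6, 7, 8 and Proposition 10. Each group has total initial value at most 1. He plays as in Lemma 4, so
$$\text{the total value of all accounts is always at most } 8. \tag{7}$$
Section 4 uses nothing about his play except (7). In particular, its bounds do not depend on the choice of the fourth group.

A *test* is a finite family of nonempty edge sets $F$, each with a threshold $\theta_F>0$. Its *mean* is $E=\sum_F1/\theta_F$. A member $F$ has *succeeded* if $\psi(F)\ge\theta_F$ has held at some time so far.

**Lemma 5.** *Let $t\ge3$ be an integer. For any collection of at most $2^t$ tests, there is a group of accounts of total initial value at most 1 for which (7) implies the following at all times. Let $\mathcal J$ be a family of succeeded members of one test, of mean $E$. If each member of $\mathcal J$ intersects at most $D$ members of $\mathcal J$, itself included, then*
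$$|\mathcal J|\le4E+tD.$$

*Proof.* For each test and each ordered $t$-tuple $(F_1,\dots,F_t)$ of pairwise disjoint members, open an account of initial value $(2E)^{-t}\prod_i\theta_{F_i}^{-1}$. Its support is the union of those $F_i$ that have not yet succeeded. The initial values sum to at most $2^{-t}$ for each test. Once all the $F_i$ have succeeded, the account has value at least $(2E)^{-t}$.

If $|\mathcal J|>tD$, a greedy choice gives at least $(|\mathcal J|-tD)^t$ such tuples within $\mathcal J$. By (7),
$$(|\mathcal J|-tD)^t\le8(2E)^t\le(4E)^t. \qquad ∎$$

## 4. Counting nearly finished copies

Put
$$r=k^{3/2},\qquad B_q=2^r\mu\, n^{-q}.$$
A $k$-set $S\subseteq V$ *ripens* at the first time that $\psi(\binom S2)\ge2^{K-r}$. From then on it is called *ripe*, whatever happens later. A set can ripen only at a move of Maker. At that time she owns all but at most $r$ of its pairs, and $\psi(\binom S2)<2^{K-r+1}$.

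The counts in this section refer to an arbitrary fixed time in the main game. For $v\notin Q$, let $\psi(Q,v)$ be the $\psi$-value of the set of edges from $v$ to $Q$.

**Lemma 6** (first group). *At all times, every $Q\subseteq V$ with $|Q|\le k^{0.3}$ satisfies*
$$\sum_{v\notin Q}\psi(Q,v)\le(1+1/k)n.$$

*Proof.* Let $t=k^4$. For every such $Q$ and every ordered $t$-tuple of distinct vertices outside $Q$, open an account of initial value $2^{-k^2}n^{-t}$. Its support is always the set of edges between $Q$ and the tuple. There are at most $2^{k^2}$ sets $Q$, so the total initial value is at most 1.

Let $Z$ be the sum in the statement, and let $q=|Q|$. Each term of $Z$ is at most $2^q$. If $Z\ge t2^q$, the accounts belonging to $Q$ therefore have total value at least $2^{-k^2}n^{-t}(Z-t2^q)^t$. By (7),
$$Z\le t2^q+2^{(k^2+3)/k^4}n\le(1+1/k)n. \qquad ∎$$

Let $z_j$ be the maximum, over all $j$-sets $Q$, of the number of ripe sets containing $Q$. We first prove a crude bound on $z_j$.

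**Lemma 7** (second group). *For $q\le k^{0.3}$ we have $z_q\lesssim n^3B_q$.*

*Proof.* For each $Q$ of size $j<k$, form the test whose members are the sets $\binom S2\setminus\binom Q2$, for all $k$-sets $S\supseteq Q$. Give every member the threshold $2^{K-r-\binom j2}$. There are at most $2^{k^2}$ tests. By (4), the mean of this test is at most $e^k2^r\mu_j$.

The member corresponding to a ripe set has succeeded. Two members intersect only if the corresponding $k$-sets share a vertex outside $Q$. Lemma 5, with $t=k^2$ and $D=kz_{j+1}$, gives
$$z_j\le4e^k2^r\mu_j+k^3z_{j+1}.$$
Let $g=\lfloor\sqrt k\rfloor$. Iterating, and using $z_{k-g}\le n^g$, we obtain
$$z_q\le4e^k2^r\sum_{j=q}^{k-g}k^{3(j-q)}\mu_j+k^{3k}n^g .$$

The logarithm of the summand is convex in $j$, so the largest summand is the first or the last. By (3)–(5), the last is at most
$$k^{3k}2^{-g(k-g-2)/2}\le2^{-k^{1.3}}\le n^{-q}\le\mu_q.$$
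Hence the sum is at most $k\mu_q$. Also $k^{3k}n^g=2^{(1/2+o(1))r}\le B_q$. The lemma follows from (5) and $e^k\le n^3$. ∎

Let $x=\lceil k^{0.62}\rceil$. Given a colouring $\chi:V\to V(T)$, call a $k$-set *$\chi$-colourful* if it receives at least $k-x$ colours. Let $y_q$ be the maximum, over all colourings $\chi$ and all $q$-sets $Q$, of the number of ripe $\chi$-colourful sets containing $Q$. For these sets the factor $n^3$ can be removed.

**Lemma 8** (third group). *For $q\le k^{0.29}$ we have $y_q\lesssim B_q$.*

*Proof.* **The tests.** Form one test for every triple $(Q,\chi,w)$ in which $q=|Q|\le k^{0.3}$, $\chi$ is a colouring, and
$$w:V\setminus Q\to\{(2-\eta)^i\eta^j:0\le i,j<k\}\quad\text{satisfies}\quad \omega:=\sum_vw(v)\le(1+2/k)n.$$
There are at most $(2k^3)^n\le2^{kn}$ triples. The members of the test are the sets $\binom R2$, where $R\subseteq V\setminus Q$ and $Q\cup R$ is a $\chi$-colourful $k$-set. The threshold of $\binom R2$ is
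$$2^{K-r-\binom q2}\Big/\prod_{v\in R}w(v).$$

Each such $R$ consists of $k-x-q$ vertices of distinct colours and $x$ further vertices. Maclaurin's inequality, applied to the total weights of the $k$ colour classes, gives
$$\sum_R\prod_{v\in R}w(v)\le\binom k{x+q}\Big(\frac\omega k\Big)^{k-x-q}\omega^x\le e^2k^{2x+q}\Big(\frac nk\Big)^{k-q}.$$
So the mean of the test is $\lesssim2^r\mu_q\lesssim B_q$. We open the accounts of Lemma 5 for these tests, with $t=kn$.

**A recursion.** Fix $\chi$ and a set $Q$ of size $q\le k^{0.3}$, and let $h=\lfloor n2^{-q}/k\rfloor$. Divide the play so far into *epochs*. The $i$th epoch consists of the times at which the number of claimed edges between $Q$ and $V\setminus Q$ lies in $[ih,(i+1)h)$. The number of epochs is at most $qn/h+1\lesssim1$.

Fix an epoch, and let $w(v)$ be the maximum of $\psi(Q,v)$ during it. Fewer than $h$ of the quantities $\psi(Q,v)$ change during the epoch, and each is at most $2^q$. By Lemma 6,
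$$\sum_vw(v)\le(1+1/k)n+h2^q\le(1+2/k)n.$$
So $(Q,\chi,w)$ is one of our triples.

Suppose that a $\chi$-colourful set $Q\cup R$, with $R\cap Q=\emptyset$, ripens during this epoch. At that moment
$$2^{K-r}\le 2^{\binom q2}\,\psi\Big(\binom R2\Big)\prod_{v\in R}w(v),$$
so $\binom R2$ has succeeded in the test $(Q,\chi,w)$. A given pair of vertices lies in at most $y_{q+2}$ of these sets $R$. Apply Lemma 5 with $D=Ky_{q+2}$, and sum over the epochs. This gives
$$y_q\lesssim B_q+n\,y_{q+2}.$$

For $q\le k^{0.29}$, apply this recursion three times and then use Lemma 7:
$$y_q\lesssim B_q+nB_{q+2}+n^2B_{q+4}+n^3z_{q+6}\lesssim B_q+n^6B_{q+6}\lesssim B_q. \qquad ∎$$

Lemma 8 holds for all colourings at once, so we may apply it to colourings defined from Maker's orientations.

Call a vertex set $S$ *compatible* if some injection $S\to V(T)$ maps every arc of Maker inside $S$ to an arc of $T$. Call a $k$-set *$T$-like* if it has a compatible subset of size at least $k-20$. If either property holds at some time, then it held at all earlier times. A *candidate* is a ripe set that was $T$-like at the moment it ripened.

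**Lemma 9.** *There is an absolute constant $c$ such that, at all times, every set $U$ with $|U|\le k^{0.28}$ lies in at most $L^cB_{|U|}$ candidates.*

*Proof.* Let $\Delta=k^{0.95}$ and $a=\lceil4k^{0.05}\ln k\rceil$. Call a subset of $V(T)$ *distinguishing* if it contains a distinguishing vertex for every pair of vertices of $T$.

Every $Y\subseteq V(T)$ with $|Y|\ge k-\Delta/2$ contains a distinguishing set of size at most $a$. To see this, sample $a$ vertices of $T$ independently and uniformly, and keep those in $Y$. Since $T$ is separated, a given pair is left undistinguished with probability at most $(1-\Delta/(2k))^a\le k^{-2}$. A union bound over the pairs proves the claim.

An *anchor* is a pair $(A,\alpha)$, where $A\subseteq V$, $|A|\le a$, and $\alpha:A\to V(T)$ is an injection with distinguishing image. An anchor and the current position define a colouring $\chi_{A,\alpha}$ as follows. Suppose that $v\notin A$ is joined by Maker's arcs to all of $A$. There is at most one $u\in V(T)\setminus\alpha(A)$ such that, for all $z\in A$,
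$$u\to\alpha(z)\text{ in }T\iff v\to z\text{ in Maker's digraph}.$$
If such a $u$ exists, give $v$ the colour $u$. Colour all other vertices arbitrarily.

We claim that every candidate $S$ is $\chi_{A,\alpha}$-colourful for some anchor with $A\subseteq S$. Consider the moment when $S$ ripened. Let $\phi:S'\to V(T)$ witness the compatibility of a subset $S'\subseteq S$ of size at least $k-20$. At most $r$ pairs in $S$ were not Maker's. Hence at most $\Delta/4$ vertices lay in more than $8r/\Delta$ such pairs. At least $k-20-\Delta/4\ge k-\Delta/2$ vertices of $S'$ remain. Among them we can choose a set $A$ with $|A|\le a$ and $\phi(A)$ distinguishing. Put $\alpha=\phi|_A$.

Then $\chi_{A,\alpha}$ agrees with $\phi$ on every vertex of $S'\setminus A$ that Maker had joined to all of $A$ when $S$ ripened. The number of these vertices is at least
$$k-20-a-8ar/\Delta=k-O(k^{0.6}\log k)\ge k-x.$$
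This proves the claim.

There are at most $2^{|U|}n^ik^a$ anchors with $|A\setminus U|=i$. By Lemma 8, the number of candidates containing $U$ is at most
$$\sum_{i=0}^a2^{|U|}n^ik^a\,y_{|U|+i}\lesssim B_{|U|}. \qquad ∎$$

## 5. Configurations that Breaker can prevent

Put $\gamma=2^{-\varepsilon k/2}$ and $b=k^{0.6}$. A *pattern* is a tuple $(G;U_1,\dots,U_d)$ with $d\ge0$, where $G$ is a set of at most $k^4$ edges and each $U_i$ is a set of at most $k^{0.28}$ vertices. Its *cost* is
$$2^{-|G|}\prod_{i=1}^d\big(\gamma\,n^{2-|U_i|}\big).$$
The pattern is *realised* in a position if there are $T$-like $k$-sets $S_i\supseteq U_i$ and edge sets $H_i\subseteq\binom{S_i}2$ with $|H_i|\ge K-b$, such that $G,H_1,\dots,H_d$ are pairwise disjoint and consist of Maker's edges.

**Proposition 10** (fourth group). *Given a finite family of patterns of total cost at most $1/20$, Breaker can play the main game so that none of them is ever realised.*

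*Proof.* For each pattern and each tuple of integers $(m_1,\dots,m_d)$ with $1\le m_i\le L^cB_{|U_i|}$, open an account of initial value
$$20\cdot2^{-|G|}(L2^{-r})^d.$$
By (3), $L^{c+1}2^{-r}B_u=L^{c+1}\mu n^{-u}\le\gamma n^{2-u}$. So the total initial value of these accounts is at most 1.

The support of the account is initially $G$. Order the candidates by their ripening times, breaking ties by a fixed rule. For each $i$, when the $m_i$th candidate containing $U_i$ ripens, add all its pairs to the support.

Suppose that a pattern is realised, with sets $S_i$ and $H_i$. By (6),
$$\psi\Big(\binom{S_i}2\Big)\ge2^{K-b-1}\eta^b\ge2^{K-r},$$
so $S_i$ is ripe. It is $T$-like now, and so it was $T$-like when it ripened. Thus $S_i$ is a candidate. By Lemma 9, the pattern has an account in which $S_i$ is the $m_i$th candidate containing $U_i$ for every $i$. We bound the value of this account from below.

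Suppose Maker owned $m$ pairs of $S_i$ when it ripened. Breaker owned at most $b$, so $2^{m-1}\eta^b<2^{K-r+1}$. This gives $m\le K-r+2+5b\log k$. Hence at least $r-b-2-5b\log k$ edges of $H_i$ were claimed afterwards, while they were in the support.

All edges of $G$ were also claimed by Maker while in the support. Every Breaker edge in the support lies in some $\binom{S_i}2\setminus H_i$, so there are at most $db$ of them. By disjointness and (6), the value of the account has been multiplied by at least
$$2^{|G|-1}\big(2^{r-b-3-5b\log k}\,\eta^b\big)^d\ge2^{|G|-1}(2^r/L)^d .$$
Its value is therefore at least 10, contradicting (7). ∎

Let $\ell=\lceil k^{0.55}\rceil$. The *defect* of a vertex set is the number of its pairs that Maker does not own in the main game. A *dense set* is a $k$-set of defect at most $\ell$.

**Lemma 11.** *Breaker can play the main game so that the following hold at all times.*

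**(P1)** *Any two dense sets share at most $20$ or at least $k-20$ vertices.*

**(P2)** *For every dense set $S$, at most $20$ vertices outside $S$ are joined by Maker to at least $k-2\ell$ vertices of $S$.*

**(P3)** *There are no $T$-like $k$-sets $S_1,\dots,S_p$, each of defect at most $42\ell$, such that any two share at most $60$ vertices and each $S_i$ with $i\ge2$ shares at least two vertices with some earlier one.*

**(P4)** *For no $d\ge p$ are there a $k$-set $S$ of defect at most $d\ell$ and dense $T$-like sets $S_1,\dots,S_d\ne S$ such that $|S_i\cap S|\ge2$ for all $i$ and $|S_i\cap S_j|\le1$ for all $i\neq j$.*

*Proof.* For each property we give a family of patterns, of total cost $o(1)$, such that every violation realises one of them. Proposition 10 then finishes the proof.

We use two estimates. First, if $F$ is a set of at most $k^2$ edges, then
$$\sum_{G\subseteq F,\ |F\setminus G|\le m}2^{-|G|}\le(1+2|F|)^m2^{-|F|}\le k^{3m}2^{-|F|},\qquad\text{and}\qquad k^{3\ell}\le L. \tag{8}$$
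Second, put $\rho_j=\binom kj\binom n{k-j}2^{\binom j2-K}$. By (4),
$$\rho_j\le\min\{(2e)^k,k^{2(k-j)}\}\,2^{-(k-j)(j-2)/2}.$$
Together with $\rho_0\le e^k\mu$, this gives
$$\rho_0\le2^{2.5k},\qquad \rho_j\le2^{-6k}\ \ (20\le j\le k-20),\qquad\rho_j\le2^{-k/3}\ \ (20\le j\le k-1). \tag{9}$$

*(P1).* Use patterns with $d=0$, where $G$ ranges over the possible sets of Maker edges inside the two offending sets. By (8) and (9), the total cost is at most $L^2\rho_0\sum_{j=20}^{k-20}\rho_j=o(1)$.

*(P2).* Again take $d=0$. Let $G$ consist of Maker's edges inside $S$ and her edges between $S$ and 20 offending vertices. By (3), (8) and (9), the total cost is $\lesssim\rho_0(n2^{-k})^{20}\lesssim2^{-7k}$.

*(P3).* Given a violation, choose for each $i\ge2$ an index $\pi(i)<i$ and a pair $f_i\subseteq S_i\cap S_{\pi(i)}$. Let $U_i$ be the union of the pairs $f_j$ with $j=i$ or $\pi(j)=i$. Let $H_i$ consist of Maker's edges in $S_i$ that lie in no other $S_j$. Then
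$$|H_i|\ge K-42\ell-p\binom{60}2\ge K-b,$$
so $(\emptyset;U_1,\dots,U_p)$ is realised.

In this pattern $2\le|U_i|\le2p$ for all $i$, and each $U_i$ with $i\ge2$ contains a pair from an earlier $U_j$. We sum the costs of all patterns with these two properties. The choice of $U_1$ contributes at most
$$\sum_{u=2}^{2p}n^u\cdot\gamma n^{2-u}\le2p\gamma n^2.$$
Each later $U_i$ contributes at most
$$p\binom{2p}2\sum_{u=2}^{2p}n^{u-2}\cdot\gamma n^{2-u}\le4p^4\gamma.$$
The total cost is at most $n^2(4p^4\gamma)^p\le n^22^{-p\varepsilon k/4}\le n^22^{-5k}=o(1)$.

*(P4).* In a violation the $S_i$ contain distinct pairs of $S$, so $d\le K$. Order them so that $|S_i\cap S|\le20$ exactly when $i\le d'$.

For $i\le d'$, let $U_i$ be a pair in $S_i\cap S$, and let $H_i$ consist of Maker's edges in $\binom{S_i}2\setminus\binom S2$. Then $|H_i|\ge K-\ell-\binom{20}2\ge K-b$. Let $G$ consist of her edges in $\binom S2$ and in the sets $\binom{S_i}2\setminus\binom S2$ with $i>d'$. All these edge sets are disjoint, and $|G|\le K(K+1)\le k^4$. So $(G;U_1,\dots,U_{d'})$ is realised.

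We sum the costs of all patterns that can arise in this way. By (8), the choice of $S$ and of Maker's edges in it contributes at most $\rho_0L^d$. Each $i\le d'$ contributes at most $K\gamma$. Each $i>d'$ contributes at most $L\sum_{j=21}^{k-1}\rho_j\le Lk2^{-k/3}$. Summing over $d'$ and $d$, the total cost is at most
$$\rho_0\sum_{d\ge p}\big(LK\gamma+L^2k2^{-k/3}\big)^d\le2^{2.5k}\sum_{d\ge p}2^{-d\varepsilon k/4}=o(1). \qquad ∎$$

## 6. Breaker's strategy in the $T$-game

Let $s=\lceil22\log k\rceil$. While playing the real $T$-game, Breaker runs a main game and keeps a *list* of $k$-sets. Frozen edges can still be claimed in the real game, but such moves are not recorded in the main game, and these edges are still called frozen. The terms *compatible*, *$T$-like*, *defect* and *dense* always refer to the main game. Call a $k$-set *alive* if it is compatible and contains no Breaker edge of the main game.

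Breaker follows two rules, passing whenever a rule offers him no edge.

**Rule 1.** If Maker claims an available edge, the move is recorded in the main game. A *listing phase* follows: as long as some unlisted alive $k$-set has at most $s$ available edges, Breaker lists one such set and freezes all its available edges. He then replies in the main game, using the strategy of Lemma 11.

**Rule 2.** If Maker claims a frozen edge, Breaker replies with a frozen edge, as specified after Lemma 12.

The recorded moves form a legal play of the main game, so (P1)–(P4) always hold.

Once a set is listed, each of its pairs is either frozen or Maker's in the main game. So it stays compatible, and its defect never changes.

At the start of the game, and from the end of each listing phase until Maker's next move in the main game,
$$\text{every unlisted alive $k$-set has more than $s$ available edges.} \tag{10}$$
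A set that is being listed was alive at all earlier times. By (10), it had at least $s$ available edges when the current phase began. No edge is claimed during a phase. Therefore,
$$\text{when a set is listed, at least $s$ of its edges are unclaimed in the real game.} \tag{11}$$

Call two listed sets *adjacent* if they share at least two vertices. A *component* is a connected component of the resulting graph on the listed sets. Every frozen edge is covered by exactly one component.

**Lemma 12.** *At all times, each component has at most $k^{21}$ members and covers at most $\ell_0:=421ps$ frozen edges.*

*Proof.* Note that $s+p\ell_0=O(k^{1/2}\log k)\le\ell$. We use induction on the number of listed sets. Suppose that the statement holds just before $S$ is listed. Then all previously listed sets have defect at most $\ell_0$, so they are dense.

**The new set is dense.** Suppose that $S$ is adjacent to members of exactly $d$ old components. Its defect is then at most $s+d\ell_0$. If $d\ge p$, this is at most $d\ell$, and choosing a neighbour of $S$ in each of these components contradicts (P4). Hence $d<p$, and $S$ is dense.

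So the new component $\mathcal K$ containing $S$ consists of dense compatible sets. The other components are unaffected.

**Classes.** Call two members of $\mathcal K$ *equivalent* if they share at least $k-20$ vertices. By (P1), and since $k-40>20$, this is an equivalence relation.

Let $W$ be the union of a class, and let $S_0$ be any member of that class. Every vertex of $W\setminus S_0$ is joined by Maker to at least $k-20-\ell\ge k-2\ell$ vertices of $S_0$. By (P2), $|W|\le k+20$. It follows that $W$ has defect at most
$$\ell+20\cdot2\ell+\binom{20}2\le42\ell.$$
Every $k$-subset of $W$ shares at least $k-20$ vertices with $S_0$, and so is $T$-like. By (P1), the unions of two different classes share at most 60 vertices.

**There are fewer than $p$ classes.** Suppose not. Since $\mathcal K$ is connected, we can choose $p$ distinct classes, with unions $W_1,\dots,W_p$, such that each $W_i$ with $i\ge2$ shares a pair $f_i$ with an earlier union. Choose a $k$-subset of each $W_i$ that contains all those pairs $f_j$ which lie in $W_i$. This is possible because $2p\le k$. These $k$-sets contradict (P3).

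It follows that $|\mathcal K|\le p\binom{k+20}{20}\le k^{21}$.

**Frozen edges.** An edge is frozen, if at all, when the first listed set containing it is listed. Consider a class with union $W$ and first listed member $S_0$. Any pair frozen by a later member of the class contains one of the at most 20 vertices $v\in W\setminus S_0$. The first member of the class containing $v$ covers all but at most 20 of the pairs of $W$ at $v$. So at most 21 members of the class freeze a pair at $v$.

Hence at most $1+20\cdot21=421$ members of the class freeze anything, and each of them freezes at most $s$ edges. Thus $\mathcal K$ covers at most $421ps$ frozen edges. ∎

We now specify Rule 2, which is the Erdős–Selfridge strategy within a component. The *danger* of a listed set is 0 if Breaker owns one of its edges in the real game. Otherwise it is $2^{-u}$, where $u$ is the number of its edges that are unclaimed in the real game.

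For a family $\mathcal K$ of listed sets, let $\Phi(\mathcal K)$ be its total danger. Let $\Phi(\mathcal K,f)$ be the total danger of its members that contain the edge $f$. When Maker claims a frozen edge covered by a component $\mathcal K$, Breaker claims an unclaimed edge $f$ covered by $\mathcal K$ that maximises $\Phi(\mathcal K,f)$. Such an edge is necessarily frozen.

*Proof of Theorem 2(b).* Put
$$\Psi(\mathcal K)=\Phi(\mathcal K)+\max_{f\text{ unclaimed}}\Phi(\mathcal K,f),$$
where an empty maximum is 0. We claim that after each listing, and whenever it is Maker's turn, every component satisfies
$$\Psi(\mathcal K)\le2^{1-s}|\mathcal K|. \tag{12}$$

By (11), a newly listed set $S$ has $\Psi(\{S\})\le2^{1-s}$. Since $\Psi$ is subadditive, listing $S$ and merging components preserves (12). Moves on available edges do not affect sets that are already listed.

Now suppose that Maker claims a frozen edge covered by $\mathcal K$. After her move, the total danger $\Phi'$ of $\mathcal K$ is at most the old value of $\Psi(\mathcal K)$. Breaker's reply lowers the total danger by $\lambda=\max_f\Phi(\mathcal K,f)$, and afterwards every unclaimed $f$ still has $\Phi(\mathcal K,f)\le\lambda$. So the new value of $\Psi(\mathcal K)$ is at most $(\Phi'-\lambda)+\lambda=\Phi'$. No other component is affected. This proves (12).

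The same argument bounds the total danger between Maker's move and Breaker's reply. By Lemma 12, every component therefore has total danger at most $2^{1-s}k^{21}<1$ at all times.

Suppose that Maker completes a copy of $T$ on a vertex set $S$. If her last move falls under Rule 1, let the listing phase finish. The set $S$ is alive and has no available edge, so by (10) it is listed. Its danger is then 1, a contradiction. Hence Breaker wins. ∎

## References

[1] J. Beck, *Combinatorial Games: Tic-Tac-Toe Theory*, Encyclopedia of Mathematics and its Applications 114, Cambridge University Press, 2008.

[2] D. Clemens, H. Gebauer and A. Liebenau, The random graph intuition for the tournament game, *Combin. Probab. Comput.* 25 (2016), 76–88. Numbering follows arXiv:1307.4229.

[3] D. Clemens and M. Mikalački, A remark on the tournament game, *Electron. J. Combin.* 22(3) (2015), P3.42.

[4] P. Erdős and J. L. Selfridge, On a combinatorial game, *J. Combin. Theory Ser. A* 14 (1973), 298–301.

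[5] P. Erdős and P. Tetali, Representations of integers as the sum of $k$ terms, *Random Structures Algorithms* 1 (1990), 245–261.

[6] J. Fox, L. Sauermann and F. Wei, On the inducibility problem for random Cayley graphs of abelian groups with a few deleted vertices, *Random Structures Algorithms* 59 (2021), 554–615.

[7] H. Gebauer, On the clique-game, *European J. Combin.* 33 (2012), 8–19. See also arXiv:0909.4362.
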